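\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}

\title[Sharp degree bounds for local holomorphisms]{Sharp degree bounds for local holomorphisms between real-algebraic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A holomorphic map sending a generic minimal real-algebraic submanifold $M\subset\C^n$ into a real-algebraic set $M'\subset\C^N$ without analytic discs is known to be algebraic. We bound the degrees of its minimal polynomials explicitly, in all dimensions and codimensions, with optimal exponents in the degrees $d$ of $M$ and $e$ of $M'$. If $M$ is a hypersurface, the map has at most $d^2e^N$ branches, and this bound is attained. We also give a version for arbitrary $M'$.
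\end{abstract}
\maketitle

\section{Introduction}

A connected real-analytic submanifold $M\subset\C^n$ of codimension $c\ge1$ is called {\em algebraic} if it lies in a real-algebraic set of the same dimension. Near a point where $M$ is generic, replacing $\bar z$ by an independent variable $\zeta$ in the defining equations gives the complexification $\M$ and the Segre varieties $Q_\zeta:=\{z:(z,\zeta)\in\M\}$. A general $Q_\zeta$ is an open piece of an irreducible algebraic variety. We say that $M$ has {\em Segre degree at most $d$} if this variety has degree at most $d$. For a hypersurface on which a polynomial $p(z,\bar z)\ne0$ vanishes one can take $d=\deg_zp$.

A {\em real-algebraic set of degree at most $e$} will mean a set
\[
M'=\{z'\in U':\rho_1(z',\bar z')=\rho_2(z',\bar z')=\dots=0\},
\]
where $U'\subset\C^N$ is open and the $\rho_i$ are nonzero real-valued polynomials of degree at most $e$ in $z'$. It need not be smooth. Following \cite{Z}, a {\em local holomorphism} from $M$ into $M'$ is a holomorphic map $f\colon U\to\C^N$, defined on a domain meeting $M$, with $f(M\cap U)\subset M'$.

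If $g$ is an algebraic function and $P(z,w)$ is the irreducible polynomial with $P(z,g(z))=0$, we put $\nu(g):=\deg_wP$ and $h(g):=\deg_zP$. For an algebraic map $f$ we let $\nu(f)$ and $h(f)$ be the maxima of these numbers over the linear combinations of its components. They are attained at a general combination. Thus $\nu(f)=[\C(z,f):\C(z)]$ is the {\em number of branches} of $f$. We call $h(f)$ the {\em height}; for rational $f$ it is the usual degree.

The algebraicity problem goes back to Poincar\'e \cite{Po}. It was solved by Webster \cite{W} for biholomorphisms of Levi-nondegenerate hypersurfaces, by Huang \cite{Hu} for maps between strictly pseudoconvex hypersurfaces of different dimensions, and by Baouendi, Ebenfelt and Rothschild \cite{BER} for biholomorphisms in higher codimension. Zaitsev \cite{Z} proved that all local holomorphisms are algebraic under the two conditions of Theorem~\ref{main} below. For arbitrary targets, Coupet, Meylan and Sukhov \cite{CMS} and Merker \cite{Mer} estimated the transcendence degree of $f$.

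Less is known about the size of $\nu(f)$ and $h(f)$. That uniform bounds exist is not the issue: see \cite{BR} for equidimensional hypersurfaces, and the algebraic jet parametrizations in \cite{Z}, \cite{LMR}. The explicit bounds known to us concern quadric targets, mainly maps between spheres. There Forstneri\v c \cite{Fo} gave a bound cubic in $N$, and Meylan \cite{Mey} and D'Angelo and Lebl \cite{DL} gave quadratic ones; see also \cite{E} and the recent preprint \cite{X}.

Our main result makes Zaitsev's theorem quantitative. Throughout we put
\[
\kappa:=c\,n^{2c-2},
\]
so that $\kappa=1$ for hypersurfaces.

\begin{Th}\label{main}
Let $M\subset\C^n$ be an algebraic submanifold of codimension $c$ and Segre degree at most $d$, and let $M'\subset\C^N$ be a real-algebraic set of degree at most $e$. Assume that
\begin{enumerate}
\item $M$ is generic and minimal on a dense open subset;
\item $M'$ contains no nonconstant analytic disc.
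\end{enumerate}
Then every local holomorphism $f$ from $M$ into $M'$ is algebraic, and
\begin{equation}\label{bounds}
\nu(f)\le\kappa\,d^{c+1}e^N,\qquad h(f)\le3\kappa\,N(N-1)\,d^{c}e^{N-1}.
\end{equation}
\end{Th}

Condition~1 is equivalent to the first condition in \cite{Z}, by \cite[Theorem~3]{BER}. Condition~2 can be dropped at the price of a weaker conclusion. As in \cite{LM}, a {\em deformation} of $f$ is a holomorphic map $(z,t)\mapsto f_t(z)$, defined near $(x,0)\in(M\cap U)\times\C$ and not independent of $t$, such that $f_0=f$ and each $f_t$ sends $M$ into $M'$.

\begin{Th}\label{general}
Let $M$, $M'$ and $f$ be as in Theorem~\ref{main}, but assume only Condition~1. Then there is an integer $k$, $0\le k<N$, such that the following holds with $j:=N-k$.
\begin{enumerate}
\item[(a)] For every linear map $\lambda\colon\C^N\to\C^{k+1}$ there is a polynomial $P(z,w)\ne0$ with $P(z,\lambda f(z))=0$ and
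\[
\deg_wP\le\kappa\,d^{c+1}e^j,\qquad \deg_zP\le3\kappa\,j(j-1)\,d^ce^{j-1}.
\]
\item[(b)] For all $z$ in a nonempty open subset of $M\cap U$, the set $M'$ contains a $k$-dimensional complex-analytic set through $f(z)$.
\item[(c)] If $k>0$, then $f$ has a deformation.
\end{enumerate}
In particular, every $f$ without deformations is algebraic and satisfies \eqref{bounds}.
\end{Th}

Parts (a) and (b) are an effective form of the estimates of \cite{CMS} and \cite{Mer}. The next result shows that the exponents in \eqref{bounds} cannot be lowered.

\begin{Th}\label{sharp}
Let $c,d,e\ge1$ and $n,N>c$. There is a submanifold $M\subset\C^n$ of codimension $c$ and Segre degree $d$ which satisfies Condition~1 and has the following properties.
\begin{enumerate}
\item[(a)] There is a local holomorphism $f$ from $M$ into a strictly pseudoconvex hypersurface in $\C^N$ of degree at most $e$ with
\[
\nu(f)=d^{c+1}e^N,\qquad h(f)=d^ce^{N-1}.
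\]
\item[(b)] If $m:=\lfloor(N-c-1)/2\rfloor\ge2$, there is a local holomorphism $f$ without deformations from $M$ into a real-algebraic set in $\C^N$ of degree at most $e$ with $h(f)\ge\binom m2d^ce^{N-1}$.
\item[(c)] $\M$ is an open piece of an irreducible component of the zero set of polynomials of degree at most $A_c\,d^{1/c}$ in each of $z$ and $\zeta$, where $A_c$ depends only on $c$.
\end{enumerate}
\end{Th}

Thus for hypersurfaces the bound $\nu(f)\le d^2e^N$ is exact for all $n,N\ge2$ and all $d,e$. For maps without deformations the factor $N^2$ in the height has the right order as well. If $\M$ is a component of a set defined by equations of degree at most $\Delta$ in $z$, then $d\le\Delta^c$ by B\'ezout's theorem. So $\nu(f)$ and $h(f)$ are $O(\Delta^{c(c+1)}e^N)$ and $O(\Delta^{c^2}e^{N-1})$, and by (c) these exponents are also optimal. We do not claim that $\kappa$ is optimal for $c>1$, nor that the factor $N^2$ is needed under Condition~2. For maps between spheres, \cite{Mey} and \cite{DL} give better constants than \eqref{bounds}.

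The bounds also give an explicit order for the finite jet determination of \cite{LMR} in the algebraic case. It is valid at every point, minimal or not.

\begin{Cor}\label{jets}
In the situation of Theorem~\ref{main}, two local holomorphisms with the same jet of order $6\kappa^2N^2d^{2c+1}e^{2N-1}$ at a point coincide near that point.
\end{Cor}

Our proof does not use the algebraicity theorem. It keeps the double reflection of \cite{Z}, but replaces the iteration along Segre sets, which multiplies degrees at each step, by a dimension count. In \S\ref{curves} we cut the Segre varieties down to curves and attach to this family an integer $\gamma\ge1$. The reflection gives an equation for $f$ whose coefficients are rational along these curves, of degree $O(\gamma)$ (\S\ref{reflection}). The functions rational along the curves form a finite extension of $\C(z)$, and our estimates for this extension carry a factor $1/\gamma$ (\S\ref{count}). The two factors cancel, and this gives the optimal exponents.

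Several of the ideas are adapted from other subjects. The dimension count is Siegel's method \cite{Si}. Bounding a covering by means of curves that lift to it is the theme of Nori's weak Lefschetz theorem \cite{No}. Lemma~\ref{zero} follows the use of chains of curves in \cite{Na}, \cite{KMM}. The trade between order of differentiation and multiplicity in Proposition~\ref{rel} is familiar from zero estimates \cite{Ph}.

\section{Families of Segre curves}\label{curves}

Assume Condition~1 and put $r:=n-c$. We work near a point $x\in M$ where $M$ is generic and minimal, and shrink $\M$ around $(x,\bar x)$ when necessary. Both projections of $\M$ to $\C^n$ are submersions. Their fibres $Q_\zeta$ and $Q^z:=\{\zeta:(z,\zeta)\in\M\}$ form two $r$-dimensional foliations. Minimality is equivalent to finite type \cite[\S1.1]{BER}. So we may assume that the vector fields tangent to these foliations, together with their iterated brackets, span $T\M$ everywhere. In particular $r\ge1$.

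We may also assume that $\zeta_1,\dots,\zeta_r$ are coordinates on each $Q^z$. Let $D_1,\dots,D_r$ be the commuting vector fields on $\M$ with $D_iz=0$ and $D_i\zeta_l=\delta_{il}$ for $l\le r$. Their coefficients are rational functions.

Let $\cA$ be the vector space of affine maps $a\colon\C^n\to\C^{r-1}$, and set
\[
\cC_0:=\{(z,\zeta,a)\in\M\times\cA:a(z)=0\}.
\]
The general fibres of $\cC_0$ over $y=(\zeta,a)$ are the {\em Segre curves} $Q_\zeta\cap\{a=0\}$. Take the Zariski closure of $\cC_0$ in $\PP^n\times\C^n\times\cA$, resolve its singularities, and apply Stein factorization and generic smoothness. This yields a smooth projective family of connected curves over a variety \'etale over $\C^n\times\cA$.

On the total space, let $\F$ be the sheaf of vector fields annihilating $z$, and let $\F_1\subset\F$ consist of those which also annihilate $a$. Both sheaves are saturated, hence are subbundles outside a set of codimension two. Such a set does not dominate the base. We can therefore restrict to a small ball $V$ in the base, with coordinates $y=(\zeta,a)$, so that the resulting family $\cC\to V$ with fibres $C_y$ has the following properties.
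\begin{itemize}
\item $\F$ and $\F_1$ are subbundles of $T\cC$.
\item The holomorphic map $z\colon\cC\to\PP^n$ sends each $C_y$ birationally onto a curve of degree at most $d$. Since our bounds increase with $d$, we may assume that this degree equals $d$.
\item A connected open piece of $\cC_0$, again denoted by $\cC_0$, is an open subset of $\cC$, on which $z$ is a submersion with connected fibres.
\end{itemize}
We fix a fibre $C=C_{y_0}$, $y_0=(\zeta_0,a_0)$, which meets $\cC_0$, and define
\[
\gamma:=-\deg\F|_C-(r-1)d.
\]
We extend the $D_i$ to meromorphic sections of $\F_1$ by $D_ia=0$.

\begin{Lemma}\label{poles}
There is an effective algebraic divisor $T$ on $\cC$ with $1\le T\cdot C\le\gamma$ such that, for every holomorphic function $R$ on $V$, the poles of $D^\beta R$ are bounded by $2|\beta|T$.
\end{Lemma}

\begin{proof}
Let $T$ be the zero divisor of the determinant of $(d\zeta_1,\dots,d\zeta_r)\colon\F_1\to\cO^r$. Then $T\cdot C=-\deg\F_1|_C$. If $\tau$ is a local equation of $T$, the fields $\tau D_i$ are holomorphic. So each differentiation adds at most $2T$ to the poles.

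The evaluation map $\cA\otimes\cO_C\to z^*\cO(1)^{r-1}$ is surjective, so its kernel has degree $-(r-1)d$. The differential $da$ maps $\F/\F_1$ into this kernel, and does so isomorphically at the points of $C\cap\cC_0$. Hence $\deg\F|_C-\deg\F_1|_C\le-(r-1)d$, that is, $T\cdot C\le\gamma$.

Suppose $T\cdot C=0$. Then the functions $D_i\zeta_l$ are holomorphic, hence constant, on the fibres near $C$. They are functions on $\M$, and by varying $a$ we see that they are locally constant along the $Q_\zeta$. Then the two foliations of $\M$ span an integrable distribution of rank $2r<\dim\M$, which contradicts finite type.
\end{proof}

Let $K$ be the field of meromorphic functions on $\cC$ annihilated by $\F$. We call its elements {\em first integrals}. It contains $\C(z)$. For $g\in K$ let $\delta(g)$ be the intersection number of $C$ with the polar divisor of $g$.

Below, $E$ always denotes a finite sum of polar divisors of first integrals, and $K(E)$ is the space of first integrals with poles bounded by $E$. An example is the preimage $E_\infty$ of the hyperplane at infinity. We view elements of $K(E)$ as holomorphic sections of $\cO(E)$. Near any point of $\cC$ there is a submersion $I$ to $\C^n$ whose fibres are the leaves of $\F$, and first integrals are pulled back by $I$. So, in a suitable local trivialization of $\cO(E)$, every $s\in K(E)$ has the form $S\circ I$ with $S$ holomorphic.

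\begin{Lemma}\label{normal}
There is a vector bundle $\cN$ of rank $n-1$ on $C$ with the following properties.
\begin{enumerate}
\item[(a)] If $s\in K(E)$ vanishes to order at least $k$ along $C$, then its $k$-th differential along $C$ is a holomorphic section of $\cO(E)\otimes S^k\cN^*$.
\item[(b)] $\cN$ has a filtration whose quotients are line bundles. Of these, $r-1$ have degree $d$, one has degree at least $\gamma/c$, and the other $c-1$ have nonnegative degree.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Sigma$ be the zero divisor of the natural map $TC\to(T\cC/\F)|_C$. Let $\cN_0$ be the quotient of $(T\cC/\F)|_C$ by the saturation of the image. Since $T\cC|_C/TC=T_{y_0}V\otimes\cO_C$ is trivial,
\[
\deg\cN_0=-\deg\F|_C-\deg\Sigma.
\]
Locally write $s=S\circ I$ and $\psi:=I|_C$. Then $S$ has multiplicity at least $k$ at every point $\psi(t)$, and the $k$-th differential of $s$ is the symmetric form $d^kS(\psi(t))$. It is annihilated by $\psi'(t)$, so it is a form on $\cN_0$.

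We now enlarge $\cN_0$ at the points of $\Sigma$. Let $t=0$ be such a point, of multiplicity $\epsilon$. In suitable coordinates $\psi(0)=0$, $\psi=O(t^{\epsilon+1})$ and $\psi_1=t^{\epsilon+1}$. Let $\omega$ be a primitive root of unity of order $\epsilon+1$. The map $z$ factors through $I$ and is generically injective on $C$. Hence $\psi(\omega t)\not\equiv\psi(t)$, and
\[
\psi(\omega t)-\psi(t)=t^bv(t),\qquad b>\epsilon,\quad v(0)\ne0,\quad v_1\equiv0.
\]
The first component of $t^{-\epsilon}\psi'$ does not vanish, so $v(0)$ is nonzero in $\cN_0$. Near $t=0$ define $\cN:=\cN_0+\cO\,t^{-\epsilon}v$. Doing this at all points of $\Sigma$ gives a bundle $\cN$ with $\deg\cN=-\deg\F|_C$.

Let $S'$ be a partial derivative of $S$ of order $k-l$. The function $S'(\psi(t)+uv(t))$ vanishes to order at least $l$ along both curves $u=0$ and $u=t^b$. It is therefore divisible by $u^l(u-t^b)^l$, and its coefficient of $u^l$ is divisible by $t^{bl}$. So $d^kS(\psi(t))$ remains holomorphic when any $l$ of its arguments equal $t^{-\epsilon}v$. This proves (a).

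The components of $a_0(z)$ belong to $K(E_\infty)$ and vanish on $C$. By (a), their differentials define a map $\cN\to z^*\cO(1)^{r-1}$. Since $a(z)=0$ on $\cC$, it sends the section given by $(\dot\zeta,\dot a)\in T_{y_0}V$ to $-\dot a(z)$. Hence it is surjective, and its kernel $\cN'$ has rank $c$ and degree $\gamma$.

At a general point, $da$ maps $\F$ onto $\{\dot a:\dot a(z)=0\}$. So the global sections $(\dot\zeta,0)$ generate $\cN'$ there. Choose $c$ generically independent ones and saturate the flag which they span. This filters $\cN'$ with line bundle quotients of nonnegative degrees, whose sum is $\gamma$. Part (b) follows.
\end{proof}

\section{Counting first integrals}\label{count}

In the following two lemmata $\delta:=E\cdot C$.

\begin{Lemma}\label{zero}
A nonzero $s\in K(E)$ vanishes along $C$ to order at most $(n-1)\delta$.
\end{Lemma}

\begin{proof}
Let $\mu(\xi)$ be the multiplicity of the section $s$ at $\xi\in\cC$. It is constant along the leaves of $\F$, so on $\cC_0$ it is a function of $z$.

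We claim that on each fibre $C_y$ the values of $\mu$ differ by at most $\delta$. Let $l$ be the order of $s$ along $C_y$. The Taylor coefficients of order $l$ in the base directions are sections of $\cO(E)|_{C_y}$, and one of them is nonzero. It has $\delta$ zeros, so $l\le\mu\le l+\delta$ on $C_y$.

Let $k$ be the order of $s$ along $C$. We construct submanifolds $Z_i\subset z(\cC_0)$ of dimension $i$, for $i=1,\dots,n$, on which $\mu\ge k-(i-1)\delta$. For $Z_1$ take a smooth piece of $z(C\cap\cC_0)$.

Suppose $Z_i$ is constructed and $i<n$. Then there is a point of $\cC_0$ over $Z_i$ at which the Segre curve is not tangent to $Z_i$. Otherwise, varying $a$, we would get $T_zQ_\zeta\subset T_zZ_i$ on an open part of the submanifold $\{(z,\zeta)\in\M:z\in Z_i\}$. This part would be tangent to both foliations of $\M$, contrary to finite type. Choose a local section of $z$ over $Z_i$ through such a point. The Segre curves through this section sweep out a submanifold $Z_{i+1}$, and $\mu\ge k-i\delta$ on it by the claim.

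The set $Z_n$ is open and $s\ne0$. Hence $k-(n-1)\delta\le0$.
\end{proof}

\begin{Lemma}\label{dim}
As $\delta\to\infty$, uniformly in $E$,
\[
\dim K(E)\le\Big(\frac{\kappa}{\gamma d^{r-1}}+o(1)\Big)\frac{\delta^n}{n!}.
\]
\end{Lemma}

\begin{proof}
Filter $K(E)$ by the order of vanishing along $C$. By Lemmata~\ref{normal}(a) and~\ref{zero},
\[
\dim K(E)\le\sum_{k\le(n-1)\delta}\dim H^0(C,\cO(E)\otimes S^k\cN^*).
\]
The filtration of $\cN$ induces filtrations of its symmetric powers with line bundle quotients. A line bundle of degree $l$ has at most $(l+1)_+$ independent sections. So Lemma~\ref{normal}(b) bounds the right-hand side by
\[
\big((n-1)\delta+1\big)^{c-1}\sum_{\alpha\in\mathbb N,\ \beta\in\mathbb N^{r-1}}\Big(\delta+1-\frac{\gamma\alpha}c-d|\beta|\Big)_+ .
\]
The last sum is asymptotic to $c\,\delta^{r+1}/(\gamma d^{r-1}(r+1)!)$. It remains to note that $n!/(r+1)!\le n^{c-1}$.
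\end{proof}

\begin{Prop}\label{field}
We have $[K:\C(z)]\le\kappa d^{c+1}/\gamma$. For $g\in K$, the norm of $g$ over $\C(z)$ is a quotient of polynomials of degree at most $3\kappa d^c\delta(g)/\gamma$.
\end{Prop}

\begin{proof}
Let $\theta_1,\dots,\theta_l\in K$ be linearly independent over $\C(z)$, and let $E_0$ be the sum of their polar divisors. Then $\dim K(qE_\infty+E_0)\ge l\binom{q+n}n$, and $(qE_\infty+E_0)\cdot C=qd+O(1)$. Letting $q\to\infty$ in Lemma~\ref{dim} gives the first assertion.

Now let $g\in K$ have polar divisor $E_g$ and irreducible equation $P(z,w)$, of degree $h$ in $z$. Let $\theta_1,\dots,\theta_l$ be a basis of $K$ over $\C(z,g)$, and define $E_0$ as before. For large $q$ and $b$, the polynomials of degree at most $q$ in $z$ and at most $b$ in $w$ form, modulo $P$, a space of dimension at least
\[
(b+1)\Big[\binom{q+n}n-\binom{q-h+n}n\Big].
\]
Substituting $w=g$ and multiplying by the $\theta_i$ embeds $l$ copies of this space in $K(qE_\infty+bE_g+E_0)$. Fix $\tau>0$, put $b=\lfloor\tau q\rfloor$ and let $q\to\infty$. Lemma~\ref{dim} gives
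\[
n\,l\,h\,\tau\le\frac{\kappa}{\gamma d^{r-1}}\big(d+\tau\delta(g)\big)^n.
\]
If $\delta(g)=0$, let $\tau\to\infty$ to get $h=0$. Otherwise take $\tau=d/((n-1)\delta(g))$. Since $(n/(n-1))^{n-1}<3$, in both cases $lh\le3\kappa d^c\delta(g)/\gamma$. Up to sign, the norm of $g$ is the $l$-th power of the quotient of the two extreme coefficients of $P$ as a polynomial in $w$. This proves the second assertion.
\end{proof}

\section{Reflection with estimates}\label{reflection}

Let $f$ be a local holomorphism from $M$ into $M'$, and put $\bar f(\zeta):=\overline{f(\bar\zeta)}$. Then $\rho_i(f(z),\bar f(\zeta))=0$ on $\M$. The following lemma is a form of the double reflection of \cite{Z} which keeps the degree $e$.

\begin{Lemma}\label{reflect}
The point $x\in M\cap U$ can be chosen so that there are polynomials $R_1(\zeta,z'),\dots,R_s(\zeta,z')$ of degree at most $e$ in $z'$, with coefficients holomorphic near $\bar x$, for which the sets
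\[
B_z:=\{z'\in\C^N:R_l(\zeta,z')=0\text{ for all }l\text{ and all }\zeta\in Q^z\}
\]
have the following properties for $z$ near $x$. We have $f(z)\in B_z$. If $z\in M$, then $\rho_i(z',\bar z')=0$ for all $i$ and all $z'\in B_z$.
\end{Lemma}

\begin{proof}
Let $\Pi_z$ be the linear span of the polynomials $\rho_i(\cdot,\bar f(\zeta))$, $\zeta\in Q^z$, and let $A_z\subset\C^N$ be its zero set. Then $f(z)\in A_z$. Outside a proper analytic subset, $z\mapsto\Pi_z$ is a holomorphic map into a Grassmannian.

The span of the polynomials $\rho_i(w,\cdot)$, $w\in A_z$, is a constructible function of $\Pi_z$, by Chevalley's theorem. So it is a regular function of $\Pi_z$ on a dense Zariski open subset of the Zariski closure of $\{\Pi_z\}$. Hence it too is holomorphic in $z$ outside a proper analytic subset. Since $M$ is generic, we can move $x$ off these subsets. After conjugation, the spaces
\[
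W_\zeta:=\operatorname{span}\{\rho_i(\cdot,\bar w):w\in A_{\bar\zeta}\}
\]
form a holomorphic bundle near $\bar x$. Let $R_1,\dots,R_s$ be a frame of it.

Let $\zeta\in Q^z$ and $w\in A_{\bar\zeta}$. Then $(\bar\zeta,\bar z)\in\M$, so $\rho_i(w,\overline{f(z)})=0$. Conjugating gives $\rho_i(f(z),\bar w)=0$. Thus $f(z)\in B_z$.

Since $f(\bar\zeta)\in A_{\bar\zeta}$, we have $\rho_i(\cdot,\bar f(\zeta))\in W_\zeta$, and so $B_z\subset A_z$. Finally let $z\in M$ and $w\in B_z$. Then $\bar z\in Q^z$ and $\rho_i(\cdot,\bar w)\in W_{\bar z}$. Hence $\rho_i(w,\bar w)=0$.
\end{proof}

We now carry out the construction of \S\ref{curves} at this point $x$. The coefficients of the $R_l$ are then holomorphic on $V$. By Taylor's formula, $B_z$ is the common zero set of the polynomials $D^\beta R_l$ evaluated at any one point $(z,\zeta)\in\M$.

\begin{Prop}\label{rel}
There is an integer $k$, $0\le k<N$, such that $\dim_{f(z)}B_z\ge k$ for all $z$ near $x$ and the following holds with $j:=N-k$. For a general linear map $\lambda\colon\C^N\to\C^{k+1}$ there is a nonzero $P\in K[w]$ with $P(\lambda f)=0$ on $\cC_0$ and
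\[
\deg P\le e^j,\qquad\delta(P(w_0))\le j(j-1)\gamma e^{j-1}\quad\text{for all }w_0\in\C^{k+1}.
\]
\end{Prop}

\begin{proof}
Let $\Bbbk$ be the field of meromorphic functions on $V$. Let $C_\Bbbk$ be the generic fibre of our algebraic family of curves, with scalars extended to $\Bbbk$. Its function field $L$ is generated by $\Bbbk$ and the rational functions on the family. It is a subfield of the field $\Omega$ of meromorphic functions on $\cC_0$. The degree of $g\in L$ on $C_\Bbbk$ equals its degree on a general $C_y$. Rational vector fields on the family act as derivations of $L$, and coefficientwise on $L[z']$.

\smallskip
{\bf Step 1: a differential prime ideal.}
Let $J_m\subset L[z']$ be generated by the $D^\beta R_l$ with $|\beta|\le m$, and let $J:=\bigcup J_m$. Then $D_iJ_m\subset J_{m+1}$. The rational sections of $\F$ are spanned by the $D_i$ and by fields annihilating both $z$ and $\zeta$. The latter annihilate the generators of $J$. So $J$ is stable under $\F$.

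The prime ideal of polynomials vanishing at $f\in\Omega^N$ contains $J$. Choose a minimal prime $\fp$ of $J$ inside it. Let $j$ be the codimension of $\fp$, and put $k:=N-j$. We have $j\ge1$, because $B_x\ne\C^N$. In characteristic zero, a minimal prime of an ideal stable under a derivation is again stable \cite{Se}. Hence $\fp$ is stable under $\F$.

Fix $m$. Let $\Lambda$ be the $\C$-algebra of functions on $\M$ generated by the components of $f$ and the coefficients of the generators of $J_m$. Over the generic point of $\operatorname{Spec}\Lambda$, the zero set of these generators has dimension at least $k$ at $f$, since over $\Omega$ it contains the zero set of $\fp$. By upper semicontinuity of fibre dimension, the same holds over every point $(z,\zeta)\in\M$. For given $(z,\zeta)$ and large $m$ this zero set is $B_z$. Thus $\dim_{f(z)}B_z\ge k$.

\smallskip
{\bf Step 2: orders of differentiation and multiplicity.}
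Let $O:=L[z']_\fp$, a regular local ring of dimension $j$. For $1\le i\le j$ let $m_i$ be the least $m$ such that $J_mO$ has codimension at least $i$. Then $m_1=0$. Let $G_i$ be a general $\C$-linear combination of the generators of $J_{m_i}$. Then $G_1,\dots,G_j$ is a regular sequence in $O$.

Let $Y_i$ be the cycle of $O/(G_1,\dots,G_i)$, so that $Y_j=\mu[\fp]$ for some $\mu\ge1$. The cycle $Y_{i+1}$ is the divisor of $G_{i+1}$ on $Y_i$ \cite[Lemma~1.7.2]{Fu}. So all multiplicities of the cycles $Y_i$ are at most $\mu$. We claim that
\begin{equation}\label{gap}
m_{i+1}-m_i\le\mu\qquad(1\le i<j).
\end{equation}

Suppose $m:=m_{i+1}-m_i\ge1$. Then $J_{m_{i+1}-1}$ lies in a prime $\fr\subset\fp$ of codimension $i$, which is a component of $Y_i$. As $\fp$ is minimal over $J$, the prime $\fr$ does not contain $J$. It does contain the $R_l$. So there are $D\in\{D_1,\dots,D_r\}$ and $u\in\fr$ with $Du\notin\fr$. Consider the ideals
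\[
\mathfrak a_t:=\{G\in O_\fr:D^lG\in\fr O_\fr\text{ for }0\le l<t\},\qquad t\ge0.
\]
They decrease strictly, because $u^t\in\mathfrak a_t\setminus\mathfrak a_{t+1}$. Moreover $G_1,\dots,G_i\in\mathfrak a_m$, because their derivatives of order less than $m$ lie in $J_{m_{i+1}-1}$. So the multiplicity of $\fr$ in $Y_i$ is at least $m$. This proves \eqref{gap}, and hence $m_i\le(i-1)\mu$.

\smallskip
{\bf Step 3: B\'ezout's inequality.}
For a prime $\fr\subset L[z']$ let $Z(\fr)$ be the closure of its zero set in $C_\Bbbk\times\PP^N$. Let $\deg\fr$ be the degree of the generic fibre of $Z(\fr)$ over $C_\Bbbk$. Put $\eta(\fr):=H^{\dim Z(\fr)}\cdot Z(\fr)$, where $H$ is the hyperplane class of $\PP^N$. Both numbers are nonnegative, and we extend them linearly to cycles. For the whole space they equal $1$ and $0$.

By Lemma~\ref{poles}, $G_i$ is a section of $\cO(2m_iT)\boxtimes\cO(e)$. Intersecting the closure of $Y_{i-1}$ with its divisor, and discarding the components which do not contain $Z(\fp)$, gives
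\[
\deg Y_i\le e\deg Y_{i-1},\qquad\eta(Y_i)\le e\,\eta(Y_{i-1})+2m_i\gamma\deg Y_{i-1}.
\]
Hence $\mu\deg\fp\le e^j$ and $\mu\,\eta(\fp)\le2\gamma e^{j-1}\sum m_i$. By Step~2,
\[
\deg\fp\le e^j,\qquad\eta(\fp)\le j(j-1)\gamma e^{j-1}.
\]

\smallskip
{\bf Step 4: projection.}
A general $\lambda$ maps the zero set of $\fp$ finitely onto a hypersurface of degree at most $\deg\fp$. So, with $w=\lambda z'$, we have $\fp\cap L[w]=(P)$, where $\deg P\le e^j$ and $P(\lambda f)=0$. Normalize one coefficient of $P$ to be $1$. For a rational section $D$ of $\F$ we have $DP\in(P)$, so $DP=uP$ with $u\in L$. The normalized coefficient shows that $u=0$. Thus $P\in K[w]$.

Let $E_P$ be the least common polar divisor of the coefficients of $P$ on $C_\Bbbk$. The closure of $\{P=0\}$ in $C_\Bbbk\times\PP^{k+1}$ has $\deg E_P$ geometric points over a general point of $\PP^{k+1}$. Their preimages in $Z(\fp)$ are isolated in the intersection of $Z(\fp)$ with $k+1$ hyperplanes. Hence $\deg E_P\le\eta(\fp)$. Since $\delta(P(w_0))\le\deg E_P$, the proof is complete.
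\end{proof}

\section{Descent to polynomial equations}

\begin{proof}[Proof of Theorem~\ref{general}]
Take $k$ from Proposition~\ref{rel}. Part (b) follows from that proposition and Lemma~\ref{reflect}.

For general $\lambda$, take $P\in K[w]$ from Proposition~\ref{rel}. Write its norm over $\C(z)$ as $P_1(z,w)/P_0(z)$ with coprime polynomials $P_0,P_1$. The norm is divisible by $P$ in $K[w]$. So $P_1(z,\lambda f(z))=0$ on an open set, and hence on $U$. By Proposition~\ref{field} and $\gamma\ge1$,
\[
\deg_wP_1=[K:\C(z)]\deg P\le\kappa d^{c+1}e^j.
\]
For general $w_0$, the fraction $P_1(z,w_0)/P_0(z)$ is in lowest terms, and its numerator has degree $\deg_zP_1$. This fraction is the norm of $P(w_0)$. So
\[
\deg_zP_1\le\frac{3\kappa d^c}{\gamma}\cdot j(j-1)\gamma e^{j-1}=3\kappa j(j-1)d^ce^{j-1}.
\]
An arbitrary $\lambda$ is a limit of general ones. Normalize the corresponding polynomials to have unit norm and pass to a convergent subsequence. This proves (a).

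Let $k>0$. The set $\{(z,z'):z'\in B_z\}$ is analytic near $(x,f(x))$, and its fibres have positive dimension along the graph of $f$. So it has a local irreducible component $B'$ which properly contains the graph. Take a resolution of $B'$ in which the preimage of the graph is a union of smooth hypersurfaces. One of them, say $\Theta$, is mapped onto the graph, and submersively so outside a proper analytic subset of the graph. Since $M$ is generic, $\Theta$ has a point over $M$ at which this map is submersive.

Near that point choose coordinates $(z,u,t)$ with $\Theta=\{t=0\}$. Then $z'(z,u,0)=f(z)$, and $z'(z,u_0,t)$ depends on $t$ for general $u_0$. Put $f_t(z):=z'(z,u_0,t)$. We have $f_t(z)\in B_z$, so $f_t$ is a deformation by Lemma~\ref{reflect}. This proves (c).

If $k=0$, then the irreducible equation of each function $\lambda f$ divides the polynomial in (a). This gives \eqref{bounds}.
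\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition~2 and Theorem~\ref{general}(b) force $k=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{jets}]
Let $g_1\not\equiv g_2$ be corresponding components of the two maps, with irreducible equations $P_1,P_2$. Let $\nu$ and $h$ be the two bounds in \eqref{bounds}. The resultant of $P_1(z,w+t)$ and $P_2(z,t)$ with respect to $t$ is nonzero, has degree at most $2\nu h$ in $z$, and vanishes for $w=g_1-g_2$. Its lowest nonzero coefficient with respect to $w$ is therefore divisible by $g_1-g_2$ in the local ring. So $g_1-g_2$ vanishes to order at most $2\nu h$.
\end{proof}

\section{Local holomorphisms of large degree}

We now prove Theorem~\ref{sharp}. Multiplying the source by $\C^{n-c-1}$ preserves all its assertions, so let $n=c+1$. Put
\[
M_d:=\{z\in\C^n:|z_i|^2=(t+i)^d,\ i=1,\dots,n,\ \text{for some }t>-1\}.
\]
In logarithmic coordinates this is a tube over a curve which lies in no hyperplane. So it is generic and minimal. Its Segre varieties are the curves $z_i=(t+i)^d/\zeta_i$, which have degree $d$. The map $\pi(x):=(x_1^d,\dots,x_n^d)$ sends $M_1$ onto $M_d$ and is locally biholomorphic there.

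\begin{Lemma}\label{roots}
Let $\phi$ be a rational map of degree $q$ from $\C^n$ to $\C^N$, birational onto its image and with nonconstant components. Suppose that it sends an open piece of $M_1$ into a real-algebraic set $M'_1$ of degree at most $1$. Then for general $b\in\C^N$ the formula
\[
f_i:=(\phi_i\circ\pi^{-1}-b_i)^{1/e}
\]
defines a local holomorphism from $M_d$ into $M':=\{z':((z'_i)^e+b_i)_{i}\in M'_1\}$, and
\[
\nu(f)=d^{c+1}e^N,\qquad h(f)=q\,d^ce^{N-1}.
\]
\end{Lemma}

\begin{proof}
We work near a point of $M_1$ where all $\phi_i-b_i$ are finite and nonzero. Each $\phi_i-b_i$ has a simple zero along a hypersurface on which the others have neither a zero nor a pole. By Kummer theory, $\C(z,f)=\C(x,f)$ has degree $e^N$ over $\C(x)$. This gives $\nu(f)$.

The height is the degree of a general combination of the $f_i$ on the curve lying over a general line $\ell$. The curve $\pi^{-1}(\ell)$ has degree $d^c$ and avoids the indeterminacy set of $\phi$. So on it the least common polar divisor of the $\phi_i$ has degree $qd^c$. On the $e^N$-sheeted covering, the least common polar divisor of the $f_i$ is $1/e$ times the pullback of this divisor. This gives $h(f)$.
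\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Take $M:=M_d$.

(a) On $M_1$ we have $|x_n|^2=\frac n2+\frac1c\sum_{i\le c}|x_i|^2$. So a projective linear transformation sends $M_1$ into the unit sphere of $\C^n$. Compose it with a linear isometry into $\C^N$ having no zero component, and apply Lemma~\ref{roots} with $q=1$. Near the image point, $M'$ is biholomorphic to a piece of the sphere.

\smallskip
(b) For $u\in\PP^2$ let $\mathcal E_u$ be the space of forms of degree $m-1$ on the line $\{v:u\cdot v=0\}$. These spaces form the bundle $\mathcal E=S^{m-1}(T\PP^2(-1))$, of rank $m$ and degree $\binom m2$. It is globally generated by the forms of degree $m-1$ in $v$. So general forms $\beta_0,\dots,\beta_m$ generate it outside a finite set. The kernel of $\cO^{m+1}\to\mathcal E$ is then $\cO(-\binom m2)$. It is given by coprime forms $\alpha_0,\dots,\alpha_m$ of degree $\binom m2$ with
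\[
\sum_i\alpha_i(u)\beta_i(v)=0\qquad\text{whenever }u\cdot v=0.
\]

On a general line the $\beta_i$ satisfy exactly one linear relation, up to a factor. The same is true of the $\alpha_i$. Indeed, their relations on a general line $\ell$ form the space $H^0(\mathcal E^*|_\ell)$, and $\mathcal E|_\ell=\cO\oplus\cO(1)\oplus\dots\oplus\cO(m-1)$. The relation on the line $u\cdot v=0$ is given by $\beta(v)$, which varies with $v$. So the $\alpha_i$, like the $\beta_i$, are linearly independent.

For $1\le i\le m$ put
\[
\xi_i(x):=\frac{\alpha_i}{\alpha_0}(1,x_1,x_2),\qquad\eta_i(x):=\frac{\bar\beta_i}{\bar\beta_0}(1,x_1,-x_2),
\]
where the bar conjugates the coefficients. Since $1+|x_1|^2-|x_2|^2=0$ on $M_1$, we have $1+\sum\xi_i\bar\eta_i=0$ there. Let $\phi^0$ be the map of $M_1$ into the unit sphere of $\C^{N-2m}$ constructed in (a). Let $\phi:=(\phi^0,\xi,\eta)$, and let $M'_1$ be the product of that sphere with $\{1+\sum\xi_i\bar\eta_i=0\}$. The degree of $\phi$ is at least $\binom m2$.

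Consider a family $(\phi^0_t,\xi_t,\eta_t)$ of local holomorphisms from $M_1$ into $M'_1$, holomorphic in $t$ and equal to $\phi$ at $t=0$. Then $\phi^0_t=\phi^0$, because the sphere contains no discs. Complexifying in both $x$ and $t$ gives
\[
1+\sum_i\xi_{t,i}(x)\bar\eta_i(\zeta)=0=1+\sum_i\xi_i(x)\bar\eta_{t,i}(\zeta)
\]
on the complexification of $M_1$. For fixed general $x$, the first identity is a linear relation among the $\beta_i$ on a general line. By uniqueness $\xi_t=\xi$, and in the same way $\eta_t=\eta$. So $\phi$ has no deformation. The map $f$ of Lemma~\ref{roots} differs from $\phi$ by local biholomorphisms of source and target, so it has none either.

\smallskip
(c) Let $\Gamma\subset\C^n$ be the curve $t\mapsto((t+i)^d)_i$. Locally $\M$ is its preimage under the submersion $(z,\zeta)\mapsto(z_i\zeta_i)_i$. It suffices to show, for large $d$, that $\Gamma$ is a component of the zero set of polynomials of degree $O(d^{1/c})$. All constants below depend only on $c$.

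Suppose that a real polynomial $P\ne0$ of degree $e$ vanishes on $\Gamma$. Then $\pi$ sends $M_1$ into $\{P(|z'_1|^2,\dots,|z'_n|^2)=0\}$. Theorem~\ref{general}(a) gives a nontrivial relation
\[
P_1(x,x_1^d,\dots,x_{k+1}^d)=0\quad\text{with}\quad\deg_xP_1\le3\kappa n^2e^c.
\]
Any such relation has $\deg_xP_1\ge d$, since otherwise distinct monomials remain distinct after the substitution. Hence $d\le3\kappa n^2e^c$.

Let $\tau$ be the largest integer such that no nonzero polynomial of degree at most $\tau$ vanishes on $\Gamma$. We have just shown that $\tau\ge\varepsilon d^{1/c}$ for some constant $\varepsilon>0$. On the other hand $\binom{\tau+n}n\le\tau d+1$, so $\tau=O(d^{1/c})$.

Suppose that all polynomials of degree at most $l\tau$ which vanish on $\Gamma$ also vanish on an irreducible variety $S\supsetneq\Gamma$. Then the polynomials of degree at most $l\tau$ restrict to a space of functions on $S$ of dimension at most $l\tau d+1$.

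At a smooth point of $S$ choose affine functions as local coordinates. Let $\Xi$ be the set of lexicographically lowest Taylor exponents of the nonzero polynomials of degree at most $\tau$, restricted to $S$. It has $\binom{\tau+n}n$ elements and is not contained in a line. The $l$-fold sum $\Xi+\dots+\Xi$ has at most $l\tau d+1$ elements.

Following \cite{MR}, project $\Xi$ generically to a plane and triangulate the convex hull, using all the points as vertices. There are at least $|\Xi|-2$ triangles. The $l$-th dilate of each has at least $\binom{l-1}2$ points of the projected $l$-fold sum in its interior. Therefore
\[
\binom{l-1}2\Big[\binom{\tau+n}n-2\Big]\le l\tau d+1.
\]
The bracket is at least $\tau^n/n!\ge\varepsilon^c\tau d/n!$, so $l$ is bounded by a constant. For larger $l$ no such $S$ exists, which proves (c).
\end{proof}

\begin{thebibliography}{CMS}

\bibitem[BER]{BER} M.~S.~Baouendi, P.~Ebenfelt, L.~P.~Rothschild, Algebraicity of holomorphic mappings between real algebraic sets in $\C^n$, Acta Math. 177 (1996), 225--273.

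\bibitem[BR]{BR} M.~S.~Baouendi, L.~P.~Rothschild, Mappings of real algebraic hypersurfaces, J. Amer. Math. Soc. 8 (1995), 997--1015.

\bibitem[CMS]{CMS} B.~Coupet, F.~Meylan, A.~Sukhov, Holomorphic maps of algebraic CR manifolds, Internat. Math. Res. Notices (1999), 1--29.

\bibitem[DL]{DL} J.~P.~D'Angelo, J.~Lebl, On the complexity of proper holomorphic mappings between balls, Complex Var. Elliptic Equ. 54 (2009), 187--204.

\bibitem[E]{E} P.~Ebenfelt, Proper holomorphic mappings into $\ell$-concave quadric domains in projective space, arXiv:1311.1833.

\bibitem[Fo]{Fo} F.~Forstneri\v c, Extending proper holomorphic mappings of positive codimension, Invent. Math. 95 (1989), 31--61.

\bibitem[Fu]{Fu} W.~Fulton, Intersection Theory, 2nd ed., Springer, 1998.

\bibitem[Hu]{Hu} X.~Huang, On the mapping problem for algebraic real hypersurfaces in the complex spaces of different dimensions, Ann. Inst. Fourier 44 (1994), 433--463.

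\bibitem[KMM]{KMM} J.~Koll\'ar, Y.~Miyaoka, S.~Mori, Rational connectedness and boundedness of Fano manifolds, J. Differential Geom. 36 (1992), 765--779.

\bibitem[LM]{LM} B.~Lamel, N.~Mir, Convergence and divergence of formal CR mappings, Acta Math. 220 (2018), 367--406.

\bibitem[LMR]{LMR} B.~Lamel, N.~Mir, G.~Rond, Unique jet determination of CR maps into Nash sets, Adv. Math. 432 (2023).

\bibitem[MR]{MR} M.~Matolcsi, I.~Z.~Ruzsa, Sumsets and the convex hull, in: Additive Number Theory, Springer, 2010, 221--227.

\bibitem[Mer]{Mer} J.~Merker, On the partial algebraicity of holomorphic mappings between two real algebraic sets, Bull. Soc. Math. France 129 (2001), 547--591.

\bibitem[Mey]{Mey} F.~Meylan, Degree of a holomorphic map between unit spheres from $\C^2$ to $\C^n$, Proc. Amer. Math. Soc. 134 (2006), 1023--1030.

\bibitem[Na]{Na} A.~M.~Nadel, The boundedness of degree of Fano varieties with Picard number one, J. Amer. Math. Soc. 4 (1991), 681--692.

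\bibitem[No]{No} M.~V.~Nori, Zariski's conjecture and related problems, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 305--344.

\bibitem[Ph]{Ph} P.~Philippon, Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs, Bull. Soc. Math. France 114 (1986), 355--383.

\bibitem[Po]{Po} H.~Poincar\'e, Les fonctions analytiques de deux variables et la repr\'esentation conforme, Rend. Circ. Mat. Palermo 23 (1907), 185--220.

\bibitem[Se]{Se} A.~Seidenberg, Differential ideals in rings of finitely generated type, Amer. J. Math. 89 (1967), 22--42.

\bibitem[Si]{Si} C.~L.~Siegel, Meromorphe Funktionen auf kompakten analytischen Mannigfaltigkeiten, Nachr. Akad. Wiss. G\"ottingen (1955), 71--77.

\bibitem[W]{W} S.~M.~Webster, On the mapping problem for algebraic real hypersurfaces, Invent. Math. 43 (1977), 53--68.

\bibitem[X]{X} A note on degree estimates for proper holomorphic maps between balls, preprint, arXiv:2612.27049.

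\bibitem[Z]{Z} D.~Zaitsev, Algebraicity of local holomorphisms between real-algebraic submanifolds of complex spaces, arXiv:math/9801040; Acta Math. 183 (1999), 273--305.

\end{thebibliography}

\end{document}
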